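\documentclass[reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\df}{def}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{The Brown-Erd\H{o}s-S\'os problem for large configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brown-Erd\H{o}s-S\'os conjecture asks for $k$ edges on at most $k+3$ vertices in every large $3$-uniform hypergraph with $\delta n^2$ edges. We show that for every $\delta>0$ and all $k$ simultaneously, $k+O(\log(1/\delta)/\log\log(1/\delta))$ vertices suffice, and that the conjectured conclusion holds exactly once $k\geq C_\delta\log n/\log\log n$. For $(\log n)^3\leq k\leq n^{1/10}$ we determine the order of the extremal function: it is $\Theta(n^2/k)$. The conjecture for bounded $k$ is not settled here.
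\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{$(v,k)$-configuration} in a $3$-uniform hypergraph ($3$-graph) is a set of $k$ edges whose union has at most $v$ vertices. Let $f(n,v,k)$ be the largest number of edges in an $n$-vertex $3$-graph with no such configuration. The following problem goes back to Brown, Erd\H{o}s and S\'os~\cite{BES}.

\begin{conj}
\label{conj:bes}
For every $k\geq 3$ and $\delta>0$, every $3$-graph with $n\geq n_0(k,\delta)$ vertices and at least $\delta n^2$ edges contains a $(k+3,k)$-configuration.
\end{conj}

The only case that has been proved is $k=3$, by Ruzsa and Szemer\'edi~\cite{RS}; see~\cite{KSW} for recent lower bounds. Work on general $k$ has followed two lines. The first treats all densities, but allows $k+d$ vertices with $d$ growing with $k$. S\'ark\"ozy and Selkow~\cite{SS} obtained $d=\lfloor\log_2k\rfloor+2$, Janzer, Methuku, Milojevi\'c and Sudakov~\cite{JMMS} obtained a power saving with $d=\lfloor\log_2k\rfloor+38$, and Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS} reached $d=O(\log k/\log\log k)$. Whether $d$ can be an absolute constant is a conjecture in its own right, see~\cite{ShT25}.

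The second line keeps $d=3$ and all $k$, but needs high density. Call a $3$-graph \emph{linear} if two edges share at most one vertex, and let its \emph{linear density} be the fraction of pairs covered by edges. Santos and Tyomkyn~\cite{SaT} proved the conjecture for linear density above $4/5$, and Gishboliner and Solymosi~\cite{GS} lowered this to $2/3$. Our first result applies at every density, with $d$ independent of $k$. Logarithms are natural unless a base is shown.

\begin{thm}
\label{thm:uniform}
There is an absolute constant $C$ with the following property. For $0<\delta\leq 1/100$ put
\[
d(\delta)=C\,\frac{\log(1/\delta)}{\log\log(1/\delta)}.
\]
Every $3$-graph $\cH$ with $n\geq n_0(\delta)$ vertices and at least $\delta n^2$ edges contains a $(k+d(\delta),k)$-configuration for every $1\leq k\leq e(\cH)$.
\end{thm}

In other words, $f(n,k+d,k)\leq d^{-\Omega(d)}n^2$ for all $k\leq n$, once $n$ is large in terms of $d$ alone. The method of~\cite{GS} readily gives the weaker statement with $O(1/\delta)$ in place of $d(\delta)$.

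Next we remove the additive error altogether, for $k$ that grows slowly with $n$.

\begin{thm}
\label{thm:exact}
For $0<\delta\leq 1/100$, every $3$-graph $\cH$ with $n\geq n_0(\delta)$ vertices and at least $\delta n^2$ edges contains a $(k,k)$-configuration, and so a $(k+3,k)$-configuration, for every $k$ with
\[
C'd(\delta)\frac{\log n}{\log\log n}\leq k\leq e(\cH).
\]
Here $C'$ is an absolute constant.
\end{thm}

This extends to all positive densities the result of Lefmann, Phelps and R\"odl~\cite{LPR} that a Steiner triple system contains a $(k+2,k)$-configuration for some $2\leq k=O(\log n/\log\log n)$. Applied to the largest colour class, Theorems~\ref{thm:uniform} and~\ref{thm:exact} also give results on the Ramsey problem of Shapira and Tyomkyn~\cite{ShT21} for any number $t$ of colours. For instance, a large $t$-coloured Steiner triple system contains monochromatic $(k+O(\log t/\log\log t),k)$-configurations for all $k\leq n$.

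For somewhat larger $k$ we determine the Brown-Erd\H{o}s-S\'os function up to a constant factor.

\begin{thm}
\label{thm:sharp}
Let $n$ be sufficiently large, $(\log n)^3\leq k\leq n^{1/10}$ and $0\leq d\leq k/\log_2 n$. Then
\[
\frac{n^2}{100k}\leq f(n,k+d,k)\leq \frac{10^5n^2}{k},
\]
and the lower bound is attained by a linear $3$-graph. In particular, $f(n,k+3,k)=\Theta(n^2/k)$ in this range.
\end{thm}

The lower bound is the random construction of~\cite{BES}. The closest upper bound we know comes from the work of Alon and Feige~\cite{AF} on small dense subhypergraphs, and is of order $n^2\log n/k$. Theorem~\ref{thm:sharp} removes the logarithm. We stress that none of our results proves a new case of Conjecture~\ref{conj:bes}, in which $k$ is fixed.

All three proofs study the union of the links of a vertex set $U$, as in~\cite{AF} and~\cite{GS}. The new point is that the vertices of $U$ need not be paid for one by one: we choose $U$ so that it already spans almost $|U|$ edges. For Theorems~\ref{thm:uniform} and~\ref{thm:exact} such a set comes from~\cite{CGLS}. For Theorem~\ref{thm:sharp}, which takes most of the work, we build it in rounds from unusually large components of subcritical random subgraphs.

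\section{Preliminaries}
\label{sec:pre}

For a set $U$ of vertices of a $3$-graph $\cH$, let $e(U)$ be the number of edges contained in $U$. The \emph{deficiency} of $U$ is $\df(U)=|U|-e(U)$. The \emph{link multigraph} $G_U$ has vertex set $V(\cH)\setminus U$, and has one edge $e\setminus U$ for each edge $e$ of $\cH$ that meets $U$ without being contained in it. This edge is a loop if $|e\setminus U|=1$. For every subgraph $F$ of $G_U$ we have
\begin{equation}
\label{eq:link}
\df(U\cup V(F))\leq \df(U)+|V(F)|-e(F).
\end{equation}

Suppose that $\cH$ has $n$ vertices and at least $2\rho n^2$ edges. Repeatedly deleting vertices of degree less than $\rho n$ leaves a subgraph with at least $\rho n^2$ edges and minimum degree at least $\rho n$. We call it the \emph{$\rho$-core} of $\cH$. Note also that for $k\geq n$ any $k$ edges form a $(k,k)$-configuration, so only $k<n$ is of interest.

We use one external result.

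\begin{prop}[\cite{CGLS}]
\label{prop:cgls}
There is an absolute constant $C_0$ such that for all $k\geq 16$ and $\rho>0$, every $3$-graph with $n\geq n_1(k,\rho)$ vertices and at least $\rho n^2$ edges contains a $(k+C_0\log k/\log\log k,\,k)$-configuration.
\end{prop}

The next lemma says that a single large enough configuration yields configurations of all larger sizes, at the cost of one more vertex. It is a variant of the Component Lemma of~\cite{GS}, which is applied there with $U$ a single edge.

\begin{lemma}
\label{lemma:extend}
Let $\cH$ have at most $n$ vertices and minimum degree at least $\rho n$, and let $d\geq 0$. Suppose that a vertex set $U$ contains $k_0$ edges and that $3/\rho\leq |U|\leq k_0+d-1$. Then $e(\cH)\geq n$, and $\cH$ contains a $(k+d,k)$-configuration for every $k_0\leq k\leq e(\cH)$.
\end{lemma}

\begin{proof}
At least $\rho n|U|/3\geq n$ edges meet $U$. We list them, starting with the edges inside $U$. We continue with the components of $G_U$ that have at least as many edges as vertices, and finish with the remaining components, which are trees. Within a component, each edge after the first is chosen to meet an earlier one.

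Let $\varphi(k)+k$ be the size of the union of $U$ and the first $k$ edges. Then $\varphi(k_0)\leq d-1$, and further edges inside $U$ decrease $\varphi$. The first edge of a component increases $\varphi$ by at most one, and its other edges do not increase it. A complete component of the first kind gives no net increase. So $\varphi\leq d$ until we reach the trees. Along the trees $\varphi$ is non-decreasing, and its final value is at most $n-n=0$. Hence $\varphi(k)\leq d$ for every $k\geq k_0$ on the list. Any larger $k$ exceeds $n$.
\end{proof}

To lower the deficiency we use the following standard consequence of breadth-first search.

\begin{lemma}
\label{lemma:bicycle}
Let $D\geq 5$ be an integer and $r=\lfloor\log n/\log(D-2)\rfloor+1$. A multigraph, possibly with loops, with at most $n$ vertices and at least $Dn$ edges has a subgraph with at most $4r$ edges and with more edges than vertices.
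\end{lemma}

\begin{proof}
Pass to a non-empty subgraph in which every vertex is incident with at least $D$ edges, and take a breadth-first search tree in it. Suppose that at most one edge outside the tree has an end at depth less than $r$. Then every vertex at depth less than $r$ has at least $D-2$ children, so there are at least $(D-2)^r>n$ vertices, which is impossible. Hence there are two such edges. Together with the tree paths from their ends to the root, they form the required subgraph.
\end{proof}

Combining the two lemmas gives a criterion for the existence of $(k,k)$-configurations.

\begin{prop}
\label{prop:repay}
Let $\cH$ have at most $n$ vertices and minimum degree at least $\rho n$, and let $D$ and $r$ be as in Lemma~\ref{lemma:bicycle}. Let $U$ be a vertex set with $|U|\geq 6D/\rho$ and $\df(U)\leq s$, where $s\geq 0$ is an integer. Put $k_1=|U|+4(s+1)r$ and suppose that $k_1^3\leq n$. Then $e(\cH)\geq n$, and $\cH$ contains a $(k,k)$-configuration for every $k_1<k\leq e(\cH)$.
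\end{prop}

\begin{proof}
At least $2Dn$ edges meet $U$, and at most $|U|^3$ of them lie inside $U$. So $G_U$ still has at least $Dn$ edges after any $4(s+1)r$ of its edges are deleted. Applying Lemma~\ref{lemma:bicycle} repeatedly, we find $s+1$ edge-disjoint subgraphs of $G_U$, each with at most $4r$ edges and more edges than vertices. Let $U'$ consist of $U$ and their vertices. Then $|U'|\leq k_1$, and $\df(U')\leq -1$ by~\eqref{eq:link}. Now apply Lemma~\ref{lemma:extend} to $U'$ with $k_0=|U'|+1$ and $d=0$.
\end{proof}

Our last lemma is needed only for Theorem~\ref{thm:sharp}. It concerns a percolation in which edges with the same label are kept or discarded together. However the labels are arranged, the probability of a component with $s$ edges is at least exponential in $s$.

\begin{lemma}
\label{lemma:perc}
Let $D,s\geq 1$ be integers, $\mu\geq 1$ and $0<x\leq 1$, with $D\geq 8s\mu$. Let $\Gamma$ be a loopless multigraph of minimum degree at least $D$ whose edges are labelled. Suppose that at most $\mu$ edges join any two vertices, and that at most $\mu$ edges at any vertex have the same label. Select each label independently with probability $2x/D$, and keep the edges whose label is selected. Then any given vertex $y_0$ lies in a component with at least $s$ edges with probability at least
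\[
\Big(\frac{x}{8e}\Big)^{2s}\frac{x}{16\mu}.
\]
\end{lemma}

\begin{proof}
Put $p=x/D$. Mark each label red with probability $p$ and blue with probability $p$, all these choices being independent. A label gets a mark with probability at most $2p$, so it suffices to prove the bound when the marked labels are the selected ones.

For every vertex $y$ fix a set $E(y)$ of exactly $D$ edges at $y$. A \emph{route} of length $j\geq 0$ is a path $y_0e_1y_1\dots e_jy_j$ with distinct vertices and distinct labels, such that $e_i\in E(y_{i-1})$ for all $i$. Its \emph{load} is the number of pairs $(i,g)$ such that $0\leq i\leq j$, $g\in E(y_i)$, and the label of $g$ occurs on the route. A route is \emph{light} if its load is less than $2s$, and \emph{heavy} otherwise. An edge belongs to at most two of these pairs. So if all labels of a heavy route are marked, the component of $y_0$ has at least $s$ edges.

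The load of a route is at least its length. Thus a light route has length $j<2s$, and it can be extended by one edge to a route in at least $D-2j\mu\geq D/2$ ways. Call a light route \emph{terminal} if at least $D/4$ of these extensions are heavy. Every other light route has at least $D/4$ light extensions. We claim that for some $j<2s$ there are at least $\frac12(D/8)^j$ terminal routes of length $j$. Otherwise, starting from the light route of length zero, induction would give at least $(D/8)^j$ light routes of length $j$ for every $j\leq 2s$. This is false for $j=2s$. Fix $j$ as in the claim.

Let $N(y)$ be the number of edges of $E(y)$ with a red label. Call a route \emph{red} if all its labels are red, and give a red route $Q$ of length $j$ the weight
\[
w(Q)=\prod_{i=0}^{j-1}\frac1{N(y_i)}.
\]
This is the probability that $Q$ is traced by the walk from $y_0$ that leaves each vertex $y$ along a uniformly chosen red edge of $E(y)$. Hence the weights of the red routes of length $j$ sum to at most $1$.

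Now let $Q$ be a light route of length $j$ and condition on $Q$ being red. The labels not on $Q$ are unaffected, so the conditional expectation of $\sum_{i<j}N(y_i)$ is at most $2s+jpD\leq 2s+j$. For $j\geq 1$, the AM--GM inequality and Jensen's inequality give
\[
\EE\big[w(Q)\mid Q\text{ is red}\big]\geq\Big(\frac{j}{2s+j}\Big)^j\geq e^{-2s}.
\]
For $j=0$ the weight is $1$. Summing over the terminal routes of length $j$, we see that one of them is red with probability at least
\[
\frac12\Big(\frac D8\Big)^jp^je^{-2s}\geq\frac12\Big(\frac{x}{8e}\Big)^{2s}.
\]

Expose the red marks, and suppose that some terminal route is red. The last edges of its heavy extensions carry at least $D/(4\mu)$ different labels. One of these labels is blue with probability at least $1-e^{-x/(4\mu)}\geq x/(8\mu)$, and then all labels of a heavy route are marked. Multiplying the two bounds completes the proof.
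\end{proof}

\section{Proofs of Theorems~\ref{thm:uniform} and~\ref{thm:exact}}
\label{sec:dense}

For the first theorem we use Proposition~\ref{prop:cgls} only up to size about $1/\delta$, and Lemma~\ref{lemma:extend} from there on. For the second, the first theorem supplies a set of bounded deficiency and unbounded size, to which we apply Proposition~\ref{prop:repay}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put
\[
\rho=\delta/2,\qquad K=\lceil 3/\rho\rceil,\qquad d_0=\max\{30,\lceil C_0\log K/\log\log K\rceil\},
\]
and let $\cH'$ be the $\rho$-core of $\cH$. For large $n$, the core contains a $(k+d_0,k)$-configuration for every $k\leq K$. This is trivial for $k\leq 15$. For $16\leq k\leq K$ it follows from Proposition~\ref{prop:cgls}, applied to $\cH'$ with the deleted vertices restored as isolated vertices, because $\log k/\log\log k$ is increasing in this range.

Take such a configuration with $k=K$, and let $U$ be a set of exactly $K+d_0$ vertices of $\cH'$ containing it. By Lemma~\ref{lemma:extend} with $k_0=K$, the core contains a $(k+d_0+1,k)$-configuration for every $K\leq k\leq n$. Larger values of $k$ are trivial. Finally, $1/\delta\leq K\leq\delta^{-2}$ implies $d_0+1\leq d(\delta)$ if $C$ is large enough.
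\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\rho$ and $\cH'$ be as above, let $n$ be large, and put $d=\lceil d(\rho)\rceil$ and $K=\lceil\sqrt{\log n}\,\rceil$. By Theorem~\ref{thm:uniform} with $\rho$ in place of $\delta$, the core contains a $(K+d,K)$-configuration. Hence it has a set $U$ of exactly $K+d$ vertices with $\df(U)\leq d$.

Apply Proposition~\ref{prop:repay} with $s=d$ and $D=\lfloor\rho K/6\rfloor$. For large $n$ we have $\log(D-2)\geq\frac13\log\log n$. Therefore $r\leq 3\log n/\log\log n+1$ and
\[
k_1=K+d+4(d+1)r<13(d+1)\frac{\log n}{\log\log n}.
\]
We obtain $(k,k)$-configurations for all $k_1<k\leq n$, and larger $k$ are trivial. Since $d+1=O(d(\delta))$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

Throughout this section $n$ is sufficiently large and $L=\log n$. Suppose that the minimum degree is $n/K$. Proposition~\ref{prop:repay} needs a set of about $K$ vertices, and spends about $L$ edges on each unit of its deficiency. An arbitrary set therefore gives configurations of size $O(KL)$, which is the bound of~\cite{AF}. To reach $O(K)$ we need the following.

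\begin{prop}
\label{prop:cheap}
Let $L^2\log L\leq K\leq n^{1/10}$, and let $\cH$ be a non-empty $3$-graph with at most $n$ vertices and minimum degree at least $n/K$. Then there is a vertex set $U$ with
\[
30K\leq|U|\leq 75K\qquad\text{and}\qquad\df(U)\leq 9000K/L.
\]
\end{prop}

If some pair of vertices lies in more than $30K$ edges, then the union of $\lceil 30K\rceil$ of these edges has deficiency at most $2$, and Proposition~\ref{prop:cheap} holds. So until its proof is complete we fix $K$ and $\cH$ as in the statement, and assume that every pair lies in at most $30K$ edges. In particular, $\cH$ has at least $n/(30K^2)\geq n^{4/5}/30$ vertices.

An \emph{$\ell$-petal} of a set $U$ is a set $P$ of $\ell$ vertices outside $U$ with $\df(U\cup P)\leq\df(U)+1$. If $P_1,\dots,P_t$ are pairwise disjoint petals of $U$, then
\begin{equation}
\label{eq:petals}
\df(U\cup P_1\cup\dots\cup P_t)\leq\df(U)+t,
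\end{equation}
since the edges gained by adding different petals are different. Put $M=\lfloor n^{1/3}\rfloor$. The next lemma trades a few of the current petals for a new supply of petals.

\begin{lemma}
\label{lemma:round}
Suppose that $|U|\leq n^{1/3}$ and that $U$ has $M$ pairwise disjoint $\ell$-petals, where $1\leq\ell\leq L$. Let $0\leq i\leq\log_2L+1$ be an integer, and put
\[
x=2^{-i}\qquad\text{and}\qquad s=\Big\lfloor\frac{L}{20(i+5)}\Big\rfloor.
\]
Then one can add at most $20xK/\ell+2L$ of these petals to $U$ so that the resulting set $U'$ has $M$ pairwise disjoint $(s+1)$-petals.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the $M$ petals. Define a multigraph on $V(\cH)\setminus(U\cup Z)$ as follows. For each edge $zyy'$ of $\cH$ with $z\in Z$ and $y,y'\notin U\cup Z$, include an edge $yy'$, labelled by the petal containing $z$.

A vertex of $Z$ lies in at most $30K(|U|+|Z|)\leq n/(2K)$ edges of $\cH$ that contain another vertex of $U\cup Z$. So the multigraph has at least $M\ell n/(2K)$ edges. Put
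\[
D=\Big\lfloor\frac{M\ell}{4K}\Big\rfloor\geq\frac{M\ell}{5K}
\]
and repeatedly delete vertices of degree less than $D$. What remains is a multigraph $\Gamma$ with minimum degree at least $D$ and at least $M\ell n/(4K)$ edges. Its degrees are at most $30KM\ell$, so
\[
|V(\Gamma)|\geq\frac{n}{60K^2}.
\]
The hypotheses of Lemma~\ref{lemma:perc} hold with $\mu=30K\ell$. Indeed, $s\geq 1$, and $D\geq 8s\mu$ because $M\geq 1200K^2L$.

Select each petal independently with probability $2x/D$. Let $X$ be the number of selected petals, $\Gamma'$ the subgraph formed by the edges with a selected label, and $Y$ the number of vertices that lie in components of $\Gamma'$ with at least $s$ edges. We have $(x/(8e))^{2s}\geq e^{-2s(i+5)}\geq n^{-1/10}$, $x\geq 1/(2L)$ and $\mu\leq 30KL$. Thus Lemma~\ref{lemma:perc} gives
\[
\EE Y\geq\frac{n}{60K^2}\cdot\frac{n^{-1/10}}{960KL^2}\geq n^{0.59}+1.
\]
Also $\EE X\leq b$, where $b=10xK/\ell$, and so $\EE\,2^X\leq e^b$. By Markov's inequality, $X>2b+2L$ with probability at most $e^b4^{-b-L}\leq 1/n$. Since $Y\leq n$, there is an outcome with
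\[
X\leq 20xK/\ell+2L\qquad\text{and}\qquad Y\geq n^{0.59}.
\]
Fix this outcome, and let $U'$ be the union of $U$ and the selected petals.

The maximum degree $\Delta$ of $\Gamma'$ satisfies $\Delta\leq X\mu\leq 30K(20K+2L^2)\leq 660n^{1/5}$. Take a maximal family of vertex-disjoint connected subgraphs of $\Gamma'$ with exactly $s$ edges each, and let $S$ be the set of their vertices. Every component of $\Gamma'-S$ has fewer than $s$ edges, and hence at most $s$ vertices. Every vertex counted by $Y$ lies either in $S$ or in a component of $\Gamma'-S$ adjacent to $S$. Therefore $Y\leq|S|(1+\Delta s)$. If the family had fewer than $M$ members, then $|S|\leq ML$, which would give $Y\leq n^{0.54}$, a contradiction.

So we may choose $M$ members of the family. Each has at most $s+1$ vertices. Using other vertices of $\Gamma$, enlarge their vertex sets to pairwise disjoint sets of size exactly $s+1$; this is possible as $|V(\Gamma)|\geq M(s+1)$. Each resulting set $P$ is disjoint from $U'$, and $U'\cup P$ contains at least $s$ edges of $\cH$ that meet $P$. Hence $P$ is an $(s+1)$-petal of $U'$.
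\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cheap}]
Start with $U=\emptyset$ and any $M$ single vertices, which are $1$-petals. Put $i_0=\lceil\log_2L\rceil$, and apply Lemma~\ref{lemma:round} with $i=i_0,i_0-1,\dots,0$ in turn. There are at most $2\log L$ rounds, and all petals have size at most $L$.

Round $i$ adds at most $20\cdot 2^{-i}K+2L^2$ vertices. So at all times
\[
|U|\leq 40K+4L^2\log L\leq 44K\leq n^{1/3},
\]
as the lemma requires. The first round adds at most $20K/L+2L$ petals. In a round with $i<i_0$ the available petals have size $\ell\geq L/(20(i+6))$, so at most $400(i+6)2^{-i}K/L+2L$ of them are added. By~\eqref{eq:petals} and the identity $\sum_{i\geq 0}(i+6)2^{-i}=14$, after the last round we have
\[
\df(U)\leq\frac{20K}{L}+\frac{5600K}{L}+4L\log L\leq\frac{5624K}{L}.
\]

At this point $U$ has $M$ pairwise disjoint petals of a common size $\ell$ with $L/100\leq\ell\leq L$. Add $\lceil 30K/\ell\rceil\leq 3001K/L$ of them to $U$. The resulting set has between $30K$ and $75K$ vertices, and its deficiency is at most $9000K/L$.
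\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the upper bound it suffices to treat $d=0$. Put $K=k/40000$, so that $L^2\log L\leq K\leq n^{1/10}$. Suppose that $\cH$ has $n$ vertices and at least $10^5n^2/k\geq 2n^2/K$ edges. Proposition~\ref{prop:cheap} gives a set $U$ in the $(1/K)$-core of $\cH$. Apply Proposition~\ref{prop:repay} to this core and this set, with $D=5$ and $s=\lfloor 9000K/L\rfloor$. Here $r\leq L$, so
\[
k_1\leq 75K+4\Big(\frac{9000K}{L}+1\Big)L<40000K=k,
\]
and $k_1^3\leq n$. Hence $\cH$ contains a $(k,k)$-configuration.

For the lower bound we may take $d$ to be an integer. Include each triple on $n$ vertices independently with probability $p=1/(10kn)$, and put $v=k+d\leq 2k$. The expected number of $(v,k)$-configurations is at most
\[
\Big(\frac{en}{v}\Big)^v\Big(\frac{ev^3p}{6k}\Big)^k
\leq n^d\Big(\frac{e^2v^2np}{6k}\Big)^k
\leq n^d2^{-k}\leq 1.
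\]
The expected number of pairs of edges sharing two vertices is at most $n^4p^2/4=n^2/(400k^2)$, and the expected number of edges is $(1-o(1))n^2/(60k)$. Delete one edge from every such pair and from every $(v,k)$-configuration. For some outcome, this leaves a linear $3$-graph with at least $n^2/(100k)$ edges and no $(k+d,k)$-configuration.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:uniform} uses Proposition~\ref{prop:cgls} as a black box. If $f(n,K+d,K)=o(n^2)$ for one pair $(K,d)$, the same argument shows that for large $n$, any $6n^2/K$ edges contain a $(k+d+1,k)$-configuration for every $K\leq k\leq n$. So any improvement on~\cite{CGLS} carries over to $d(\delta)$. In particular, if Conjecture~\ref{conj:bes} holds for infinitely many $k$, then every fixed density forces $(k+4,k)$-configurations for all $k_0(\delta)\leq k\leq n$.

Theorems~\ref{thm:uniform} and~\ref{thm:exact} transfer to linear $r$-uniform hypergraphs, the setting of~\cite{KL} and~\cite{GS}. Keeping three vertices of each edge gives a $3$-graph with the same number of edges, and a $(k+d,k)$-configuration in it comes from $k$ edges on at most $(r-2)k+d$ vertices.

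The main question left by Theorem~\ref{thm:exact} is how slowly $k=k(n)$ may grow while $f(n,k+3,k)=o(n^2)$. We have shown that $k\log\log n/\log n\to\infty$ is enough. Going below this seems to need a different idea, since our argument lowers the deficiency only by closing cycles in a graph of degree $O(k)$, and such a graph need not have cycles shorter than about $\log n/\log k$. It would also be good to know whether Theorem~\ref{thm:sharp} holds for all $C\log n\leq k\leq n$.

\end{document}
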